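# Gas of wormholes: exact solution of the one-loop variational problem

Claude

*Autonomous unpublished manuscript*

**Abstract**

Preparata, Rovelli and Xue proposed a gas of Planck-mass wormholes as the Ground State of Quantum Gravity. Their evidence was one unstable mode, a WKB estimate of the stable modes and a numerical indication of screening. We diagonalize their one-loop Hamiltonian exactly. Its negative eigenvalue is infinitely degenerate: there is one unstable mode for each spherical harmonic, given in closed form, and there are no others. The stable modes are red-shifted one by one. Their energy gain is governed by the optical volume and does not contain the logarithm found earlier. For any number of wormholes we construct exact solutions of the constraints along which the classical energy is completely screened. Within the original variational scheme, flat space is therefore not the minimum. Neither is the Planck-size gas: the energy density has infimum zero, and no gas attains it.

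## 1 Introduction

Classical Einstein gravity has a unique vacuum, flat space. Whether quantization preserves this vacuum has been an open question since Wheeler suggested that space becomes a foam at the Planck length [1]; see [2] for a review. One way to make the question quantitative is to compare the energy of the quantized field on flat space with its energy on a space containing wormholes.

Preparata, Rovelli and Xue (PRX) [3] made this comparison with Gaussian wave-functionals. Around a Schwarzschild wormhole of mass $M$ they found one S-wave unstable mode. For the stable modes in a box of radius $R$, with cut-off $\Lambda$, they estimated an energy gain proportional to $\Lambda^4R^2GM\ln(R/2GM)$. They then argued for a gas of Planck-size wormholes whose classical energy is screened by the unstable modes. An earlier letter [4] had announced "at least four" unstable modes, in S- and P-wave, and argued that the screening is total. Garattini [5] developed a related model with a different operator. It also relies on WKB estimates and has a single unstable mode, of the type found in [6]. To our knowledge the spectrum of the PRX Hamiltonian has not been determined.

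In this paper we

1. diagonalize that Hamiltonian in every partial wave (Sections 3 and 4);
2. bound the energy of the stable modes at every cut-off, and find its asymptotic value (Section 5);
3. extend the instability to $n$ wormholes, and obtain the screening to all orders in the amplitude (Section 6);
4. determine the infimum of the energy density of the gas (Section 6).

The reduction of the bulk Hamiltonian to the Regge–Wheeler and Zerilli equations [7] is due to Moncrief [8]; see also [9,10]. It is also known that the second-order energy is gauge invariant only once the horizon has been located [11], and that diffeomorphisms acting on a boundary can carry degrees of freedom [12]. What is new in point (1) is the exact contribution of the throat, which splits off orthogonally and accounts for the whole negative spectrum.

## 2 The Hamiltonian in the Schrödinger picture

We set $\hbar=c=1$, $m=GM$ and $\kappa=1/4m$. The background slice $\Sigma$ is the region $r>2m$, with metric and lapse

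$$\eta=N^{-2}dr^2+r^2dS^2,\qquad N=\sqrt{1-2m/r}. \tag{1}$$

They satisfy

$$\nabla_i\nabla_jN=NR_{ij},\qquad \nabla^2N=0,\qquad R^i{}_j=\frac{m}{r^3}\,{\rm diag}(-2,1,1). \tag{2}$$

The PRX Hilbert space $\mathcal H$ consists of the symmetric tensors with

$$h^i{}_i=0,\qquad \nabla^j(h_{ij}/N)=0,\qquad \|h\|^2\equiv\int_\Sigma N^{-1}|h|^2<\infty . \tag{3}$$

Put $w=\nabla\ln N$. The second-order potential energy obtained in Section 3 of [3] is $q(h)/64\pi G$, where

$$q(h)=\int_\Sigma Nh^{ij}\left[-\nabla^2h_{ij}+3w^p\nabla_ph_{ij}-2w^p\nabla_ih_{jp}+2R_i{}^ph_{pj}-8w_iw^ph_{pj}\right]. \tag{4}$$

The second term integrates to zero, because $N$ is harmonic. Writing $(h^2)_{ij}=h_{ip}h^p{}_j$, we also have from (2) and (3)

$$\int_\Sigma Nh^{ij}w^p\nabla_ih_{jp}=-\int_\Sigma N\left(|h\cdot w|^2+R^{ij}(h^2)_{ij}\right).$$

Hence

$$q(h)=\int_\Sigma N\left(|\nabla h|^2+4R^{ij}(h^2)_{ij}-6|h\cdot w|^2\right). \tag{5}$$

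We work with (5), since the differential expression in (4) is not symmetric.

The last two terms of (5) are bounded by a multiple of $\|h\|^2$. Thus $q$ is closed and bounded below on the domain

$$\mathcal D=\Big\{h\in\mathcal H:\int_\Sigma N|\nabla h|^2<\infty\Big\},$$

and it defines a self-adjoint operator $Q$. Integrations by parts on $\mathcal D$ are justified by cut-off functions $\theta$ that vary slowly with $\ln N$ near the throat and with $r$ at infinity. For these, $N|\nabla\theta|$ and $N^2|\nabla\nabla\theta|$ are uniformly small.

A normalized mode with $Qh=\omega^2h$, amplitude $X$ and momentum $\Pi$ has the Hamiltonian

$$16\pi G\,\Pi^2+\frac{\omega^2X^2}{64\pi G}. \tag{6}$$

Its minimum over Gaussians is $\omega/2$ if $\omega^2>0$. If $\omega^2<0$ there is no minimum, and the mode is unstable. The eigenvalue called $\lambda$ in [3] is $\omega^2/4$.

## 3 Transverse-traceless fluctuations around a wormhole

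The tensor $k=h/N$ is transverse and traceless. Its curl, $({\rm curl}\,k)_{ij}=\epsilon_i{}^{ps}\nabla_pk_{sj}$, is therefore symmetric and traceless, and

$$|{\rm curl}\,k|^2=|\nabla k|^2-\nabla_ik_{jp}\nabla^jk^{ip}.$$

For later use we do not yet impose (2). Integrating by parts, and expressing the three-dimensional Riemann tensor through the Ricci tensor, we find

$$\begin{aligned}
\int N|\nabla h|^2&=\int \Big[N^3|\nabla k|^2-\big(N|\nabla N|^2+N^2\nabla^2N\big)|k|^2\Big],\\
\int N^3\nabla_ik_{jp}\nabla^jk^{ip}&=\int\Big[\big(\nabla^i\nabla^jN^3-3N^3R^{ij}\big)(k^2)_{ij}+\tfrac12N^3R^p{}_p|k|^2\Big].
\end{aligned} \tag{7}$$

In (5) the terms in $|k\cdot\nabla N|^2$ now cancel, leaving

$$q(h)=\int_\Sigma\Big[N^3|{\rm curl}\,k|^2-N|\nabla N|^2|k|^2+N^2b^{ij}(k^2)_{ij}\Big], \tag{8}$$

with $b_{ij}=3\nabla_i\nabla_jN+NR_{ij}+(\frac12NR^p{}_p-\nabla^2N)\eta_{ij}$. On the Schwarzschild background $b_{ij}=4NR_{ij}$.

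We use two radial coordinates: $\tau>0$, defined by $r=m(1+\cosh\tau)$, and the tortoise coordinate $x=r+2m\ln(r/2m-1)$. Dots denote $d/d\tau$ and primes $d/dx$. With $\mu=m/r$,

$$N=\tanh\frac\tau2,\quad N^2=1-2\mu,\quad \dot r=Nr,\quad \dot N=\mu,\quad \dot\mu=-N\mu,\quad dx=\frac rN\,d\tau . \tag{9}$$

Let $Y$ be a real normalized spherical harmonic of order $l$, and put $L=l(l+1)$ and $\nu=(L-2)/2$. With $\hat\nabla$ the derivative on the unit sphere, define $Y_a=\hat\nabla_aY$ and $Y_{ab}=\hat\nabla_a\hat\nabla_bY+\frac12L\delta_{ab}Y$. In an orthonormal frame whose first vector is radial, the "even" tensors are

$$r^3k_{11}=AY,\qquad r^3k_{1a}=BY_a,\qquad r^3k_{ab}=-\tfrac12AY\delta_{ab}+CY_{ab}. \tag{10}$$

For the "odd" tensors $A=0$, and $Y_a$, $Y_{ab}$ are replaced by $\epsilon_{ac}Y_c$, $\epsilon_{ac}Y_{cb}$. The function $C$ is absent for $l\le1$, and $B$ is absent for $l=0$.

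As shown in Appendix A, transversality reads

$$\dot A=LB,\quad \dot B=\tfrac12A+\nu C\quad(\text{even}),\qquad\qquad \dot B=\nu C\quad(\text{odd}). \tag{11}$$

For $l=0$ only $\dot A=0$ remains. The norm and the potential become

$$\|h\|^2=\int_0^\infty\rho\,d\tau,\qquad \rho=\frac N{r^3}\left(\tfrac32A^2+2LB^2+L\nu C^2\right), \tag{12}$$

$$q(h)=\int_0^\infty\left(\frac{N^3}{r^5}\,T-\frac{\mu^2}{r^2}\,\rho\right)d\tau , \tag{13}$$

where

$$T=2L\left(\tfrac12A+NB-\nu C\right)^2+L\nu\left(\dot C-2NC-B\right)^2+4\mu\left(L\nu C^2-\tfrac32A^2-LB^2\right). \tag{14}$$

In the odd case one adds $\frac32L^2B^2$ to $T$. Different harmonics and parities decouple. Since (11) fixes $\dot A$ and $\dot B$, a partial wave of $\mathcal H$ belongs to $\mathcal D$ exactly when $N^3r^{-5}\dot C^2$ is integrable.

## 4 The complete spectrum of the second order potential

We begin with the even waves with $l\ge2$. Define

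$$D=2\nu+6\mu,\qquad z=\frac{2\nu}D,\qquad P=\frac{A+2NB}D,\qquad W=C-P,\qquad \psi=\frac{NW}{r^2}, \tag{15}$$

$$F=\frac{A^2-LDP^2}{2r^3},\qquad \gamma=\frac{\mu^2+2\mu N^2}{r^2},\qquad \sigma=\frac{zN^2-\mu}r . \tag{16}$$

The diagonalization rests on two identities, proved in Appendix B:

$$\rho=L\nu\,\frac rN\,\psi^2-\dot F, \tag{17}$$

$$\frac{N^3}{r^5}T-\frac{\mu^2}{r^2}\rho=L\nu\,\frac rN\left[(\psi'+\sigma\psi)^2+\frac{N^2(2\nu+4\mu)-\mu^2}{r^2}\,\psi^2\right]+\frac{d}{d\tau}(\gamma F). \tag{18}$$

The same function $F$ appears in both total derivatives, so we need its values at the two ends.

By (17), $\dot F$ is integrable. For large $\tau$ we have $|F|\le{\rm const}\cdot\rho$, and therefore $F(\infty)=0$. Near the throat, (11) and (12) give $\int\tau\dot B^2d\tau<\infty$, so that $B=O(|\ln\tau|^{1/2})$. Hence $NB\to0$, and $A$ has a limit $A_0$. At $\tau=0$ we have $D=L+1$, which gives

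$$F(0)=\frac{A_0^2}{16m^3(L+1)},\qquad \gamma(0)=\kappa^2 .$$

The condition $h\in\mathcal D$ is equivalent to $\psi\in H^1(\mathbb R)$. We may therefore integrate $2\sigma\psi\psi'$ by parts. This produces the Zerilli potential in the form (Appendix B)

$$V_+=\frac{2N^2}{r^2}\left(\nu+\mu+N^2z^2-2\mu z\right). \tag{19}$$

We thus obtain

$$\|h\|^2=L\nu\int_{-\infty}^{\infty}\psi^2dx+\frac{A_0^2}{16m^3(l^2+l+1)}, \tag{20}$$

$$q(h)=L\nu\int_{-\infty}^{\infty}\left(\psi'^2+V_+\psi^2\right)dx-\kappa^2\,\frac{A_0^2}{16m^3(l^2+l+1)}. \tag{21}$$

It remains to show that $\psi$ and $A_0$ are independent. Consider

$$h^Y_{ij}=N\left(\nabla_i\nabla_j-R_{ij}\right)(\alpha_lY),\qquad \alpha_l=\frac{(1-N)^{l+1}}{(1+N)^l}. \tag{22}$$

By Appendix A this tensor lies in $\mathcal D$, and it has $\psi=0$ and $A_0=2m(L+1)$.

Next, let $\psi$ be any smooth function of compact support. With $C=W+(A+2NB)/D$, (11) becomes a linear system for $(A,B)$ whose coefficients are smooth on $\tau\ge0$. The solution that vanishes for large $\tau$ lies in $\mathcal H$.

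So the map $h\mapsto(\psi,A_0)$ has dense range. By (20) it is an isometry, up to constant weights, and is therefore onto $L^2(\mathbb R)\oplus\mathbb R$. By (21), $Q$ acts as $H_+=-\partial_x^2+V_+$ on the first summand and as $-\kappa^2$ on the second.

For the odd waves with $l\ge2$ put

$$\chi=\frac Br,\qquad V_-=\frac{N^2}{r^2}(L-6\mu),\qquad H_-=-\partial_x^2+V_- .$$

This is the Regge–Wheeler operator. Appendix B shows that in this case the throat contributes nothing:

$$\|h\|^2=\frac L\nu\int\left(\chi'^2+V_-\chi^2\right)dx,\qquad q(h)=\frac L\nu\int(H_-\chi)^2dx . \tag{23}$$

It also shows that $h\in\mathcal D$ exactly when $H_-\chi\in L^2$. A finite norm implies $\chi^2=o(|x|)$, so functions of compact support are dense. Consequently $\chi\mapsto H_-^{1/2}\chi$ extends, up to a constant, to a unitary map onto $L^2(\mathbb R)$. It carries $Q$ into $H_-$.

Finally we treat $l\le1$. Here (17) and (18) hold without the terms in $\psi$. The function $F$ is bounded and $\gamma(\infty)=0$, so $q=-\kappa^2F(0)$ for the even waves.

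- For $l=0$, $A$ is constant and $F(\infty)=0$. The sector is spanned by $h^Y$, with eigenvalue $-\kappa^2$.
- For even $l=1$, (11) gives $\ddot A=A$, and both solutions are normalizable. The solution $A=\sinh\tau$ has $A_0=0$ and is a zero mode. The solution $A\propto e^{-\tau}$ is $h^Y$. The bilinear form associated with $F(\infty)$ vanishes when one argument is $h^Y$, so its eigenvalue is again $-\kappa^2$.
- For odd $l=1$, $B$ is constant. The integrand of (13) is the derivative of $-2B^2N^2(1-\mu)/r^5$, and we have a zero mode.

This completes the diagonalization. *The operator $Q$ has exactly one negative eigenvalue,*

$$\omega^2=-\kappa^2,\qquad\text{i.e.}\qquad\lambda=-\frac1{64(GM)^2}. \tag{24}$$

*It is infinitely degenerate. An orthogonal basis of its eigenspace is given by (22), with $2l+1$ modes for every $l\ge0$ and $\|h^Y\|^2=\kappa(l^2+l+1)$. The kernel of $Q$ has dimension six. On the rest of $\mathcal H$, $Q$ is unitarily equivalent to the sum of $H_+$ and $H_-$ over all harmonics with $l\ge2$.*

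Since $V_\pm$ are positive and integrable, this last part has purely absolutely continuous spectrum $[0,\infty)$. The case $l=0$ of (22) is the mode of [3]. The case $l=1$ confirms the three P-wave modes announced in [4], which do not appear in [3].

The unstable modes have a simple meaning. With $f=\alpha_lY$, eq. (2) gives

$$h^Y_{ij}=\nabla_{(i}\zeta_{j)},\qquad \zeta=N\nabla f-f\nabla N . \tag{25}$$

At $r=2m$ the vector $\zeta$ is radial, with component $-\kappa Y$. An unstable mode is thus a displacement of the inner boundary within an unchanged geometry. For smooth $k$, the mean curvature of that boundary changes by $-\kappa k_{11}/2$, which is proportional to $A_0$. Requiring the boundary to remain minimal, as in [11], removes exactly the unstable sector.

## 5 The energy of the stable modes

As in [3], we compare a box of radius $R$ containing a wormhole with an empty box, using the same number of stable modes in each. We impose $\psi=\chi=0$ at $r=R$. The spectrum is then still continuous, because the throat lies at $x=-\infty$. We therefore impose the same condition at some $r_0>2m$, which is the "brick wall" of [13]. Its removal is considered below.

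Let $\omega^\pm_{jl}$, $j=1,2,\dots$, be the resulting frequencies. Let $\omega^0_{jl}$ be those of the flat ball, where $V_\pm=L/r^2$. We denote by $\mathcal N$ the number of flat modes with $\omega^0\le\Omega$, and by $E_0$ their zero-point energy. In the notation of [3], $\Omega=2\Lambda$. The least energy of $\mathcal N$ stable modes around the wormhole is

$$E=M+\frac12\sum_{\text{lowest }\mathcal N}\omega,\qquad \Delta E=E-E_0 . \tag{26}$$

All we need about the potentials follows from $0<z<1$ and $0<\mu<\frac12$:

$$\frac{L-3}{\beta^2}\le V_\pm\le\frac L{\beta^2},\qquad \beta=\frac rN . \tag{27}$$

We first derive a bound valid at every cut-off. Write $N_R=N(R)$, and suppose that

$$x(R)-x(r_0)\ge R/N_R .$$

This holds, for instance, whenever $R\ge6m$ and $x(r_0)\le0$.

We have $\beta'=(1-3\mu)/N\le N\le1$. At tortoise distance $y<R/N_R$ from the outer wall, it follows that $\beta\ge R/N_R-y$, and so

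$$V_\pm\le \frac{L}{(R/N_R-y)^2}.$$

The right side is the potential of a flat ball of radius $R/N_R$. The trial functions of that ball, extended by zero, are admissible in our box. The min-max principle then shows that *every stable mode is red-shifted*:

$$\omega^\pm_{jl}\le\sqrt{1-\frac{2GM}R}\;\omega^0_{jl}. \tag{28}$$

Summing over the modes,

$$\Delta E\le M-(1-N_R)E_0\le M\left(1-\frac{GE_0}R\right). \tag{29}$$

The wormhole thus has lower energy than flat space whenever $GE_0>R$.

We next find the size of the gain as $\Omega\to\infty$, at fixed $m$, $r_0$ and $R$. By (27), for each parity our operator differs by a bounded term from the Dirichlet Laplacian of the optical metric $dx^2+\beta^2dS^2$, familiar from field theory on static spaces [14]. The missing waves $l=0,1$ account for only $O(\omega)$ modes below $\omega$. By Weyl's law, the number of modes below $\omega$ is asymptotic to $\mathcal V_{\rm opt}\,\omega^3/3\pi^2$, where

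$$\mathcal V_{\rm opt}=4\pi\int_{r_0}^R\frac{r^4\,dr}{(r-2m)^2}.$$

In flat space $\mathcal V_{\rm opt}$ is replaced by $\mathcal V=4\pi R^3/3$. The $i$-th frequency is asymptotic to $(3\pi^2i/\mathcal V_{\rm opt})^{1/3}$, and therefore

$$\Delta E=M-\frac{\Omega^4R^3}{6\pi}\left[1-\left(\frac{\mathcal V}{\mathcal V_{\rm opt}}\right)^{1/3}+o(1)\right]. \tag{30}$$

This holds to all orders in $m/R$. For $R\gg m$ at fixed $r_0/m$, we have $\mathcal V_{\rm opt}/\mathcal V=1+6m/R+O(m^2/R^2)$, and the leading behaviour is

$$\Delta E\simeq M-\frac{16}{3\pi}\,\Lambda^4R^2\,GM . \tag{31}$$

There is no factor $\ln(R/2GM)$. Keeping the same quantum numbers as in flat space, as is done in [3], can only raise the sum (26), so it cannot restore that factor. The logarithm arose from applying a WKB phase valid at fixed $l$ to waves with $l\sim\Omega R$.

Lastly we remove the inner wall. Sine waves supported on an interval $I$ of tortoise length $|I|$ give

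$$(\omega^\pm_{jl})^2\le\frac{\pi^2j^2}{|I|^2}+\frac L{4m^2}\max_IN^2 . \tag{32}$$

Place $I$ next to the wall, let $r_0\to2m$, and then let $|I|\to\infty$. Every frequency tends to zero, so that

$$\lim_{r_0\to2m}\Delta E=M-E_0\qquad\text{for every }M>0. \tag{33}$$

Without a regulator at the throat, a single wormhole removes the entire zero-point energy of the box.

## 6 States with many wormholes

We first show that the unstable sector survives at any wormhole density. Let $\Sigma$ be the exterior of $n$ disjoint smooth compact bodies in $\mathbb R^3$, with metric $\eta_{ij}=u^4\delta_{ij}$. This includes the exteriors of the Misner and Brill–Lindquist solutions [15]. We assume that:

- $u>0$ and $N$ are smooth up to the boundary, and tend to 1 at infinity, where their first two derivatives tend to zero;
- $N>0$ in the interior, while on the throats $N=0$ and $\kappa(p)\equiv|\nabla N|(p)>0$.

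We define $\mathcal H$ and $Q$ by (3) and (5). For $n\ge2$ the background is not static, so this is an extension of the PRX Ansatz to a single slice. The argument below uses only (8), and is unaffected by any bounded change of $b_{ij}$.

Fix a point $p$ of a throat. Let $\vec y$ lie inside the body, on the normal through $p$, at Euclidean distance $d$. Take

$$k_{ij}=u^{-2}\,\partial_i\partial_j\frac1{|\vec x-\vec y|},\qquad h=Nk . \tag{34}$$

The Hessian of a harmonic function is transverse, traceless and curl-free in flat space. By conformal covariance $k$ is transverse and traceless for $\eta$. Its curl contains only derivatives of $u$, so that $|{\rm curl}\,k|\le{\rm const}\cdot|k|$.

Now $|k|$ is comparable to $|\vec x-\vec y|^{-3}$, and near the throat $N$ is comparable to the distance from it. As $d\to0$, therefore,

$$\|h\|^2\ge\frac{\rm const}{d^2},\qquad \int_\Sigma N^3|{\rm curl}\,k|^2=O\left(\ln\frac1d\right).$$

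The part of $\|h\|^2$ outside any fixed neighbourhood of $p$ stays bounded. The unit vectors $\hat h=h/\|h\|$ thus concentrate at $p$ and tend weakly to zero. From (8) and the Schwarz inequality, for all $\tilde h=N\tilde k\in\mathcal D$,

$$\left|q(\tilde h,\hat h)+\kappa(p)^2\langle\tilde h,\hat h\rangle\right|\le o(1)\left(\|\tilde h\|^2+\int_\Sigma N^3|{\rm curl}\,\tilde k|^2\right)^{1/2}.$$

This is Weyl's criterion for the essential spectrum, in its version for quadratic forms. *For every point $p$ of every throat, $-\kappa(p)^2$ belongs to the essential spectrum of $Q$.* Each wormhole carries infinitely many unstable directions, however close its neighbours are.

We now turn to screening. The unstable modes (22) vanish on the throat, so they preserve its intrinsic metric. Accordingly, we follow them among exact time-symmetric solutions of the constraints whose inner boundaries remain round spheres of radius $2m$. On such solutions the full Hamiltonian equals the ADM energy.

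Choose $n$ centres $\vec p_i$ whose mutual distances $d_{ij}$ exceed $4m$, the coalescence distance of [3]. For $0\le\xi\le1$ remove the balls of radius $s=\frac m2(1+\xi)^2$ around them. Let $\varphi_s$ be the harmonic function equal to 1 on these spheres and to 0 at infinity, and put

$$g_{ij}=u^4\delta_{ij},\qquad u=1+\frac{1-\xi}{1+\xi}\,\varphi_s . \tag{35}$$

Since $u$ is harmonic, the scalar curvature vanishes and the constraints hold exactly. Each boundary is round, with radius $su^2=2m$.

At infinity $\varphi_s\sim s\,c(\xi)/|\vec x|$, where $c(\xi)$ is the electrostatic capacity of $n$ unit balls centred at $\vec p_i/s$. The ADM energy is therefore

$$E_{\rm cl}(\xi)=M\,(1-\xi^2)\,c(\xi). \tag{36}$$

For large separations $c=n-2s\sum_{i<j}d_{ij}^{-1}+\dots$, so that

$$E_{\rm cl}(0)=nM-\sum_{i<j}\frac{GM^2}{d_{ij}}+\dots$$

This is the classical energy of the unscreened gas.

The function $c$ does not increase with $\xi$. To see this, note that the separation of two points in different unit balls is $\vec v/s+\vec e$, with $\vec v=\vec p_i-\vec p_j$ and $|\vec v|/s>2\ge|\vec e|$. Its length decreases as $s$ grows. The Coulomb energy of any positive unit charge carried rigidly by the balls therefore does not decrease. The capacity is the reciprocal of the least such energy, which proves the claim.

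*For any number of wormholes, the classical energy decreases strictly along (35) and vanishes at $\xi=1$, where the exterior is exactly flat.* This realizes the total screening conjectured in [4].

Let us verify that (35) continues the unstable mode. For $n=1$ we have $c=1$, and (35) is the region $r\ge2m$ of a Schwarzschild slice of mass $M(1-\xi^2)$. To first order in $\xi$ it is the original slice, with the boundary displaced by the proper distance $4m\xi=\xi/\kappa$. By (25) this is the perturbation

$$h=-\frac{2\xi}{\kappa^{2}}\sqrt{4\pi}\;h^{Y}\qquad(l=0),$$

up to a diffeomorphism that fixes the boundary. Its second-order energy is

$$\frac{q(h)}{64\pi G}=-\frac{\kappa^2}{64\pi G}\cdot\frac{16\pi\xi^2}{\kappa^4}\cdot\kappa=-M\xi^2,$$

in agreement with (36).

For one wormhole the inverted parabola is thus exact, and it continues beyond $\xi=1$. No term of higher order stops the S-wave instability. A lower bound follows if one also requires the exterior to be part of a complete asymptotically flat slice of non-negative scalar curvature. The positive mass theorem [16] then gives $E_{\rm cl}\ge0$, with equality only for Euclidean space. Under that requirement, total screening leaves no wormhole at all.

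We can now decide whether the Planck-size gas minimizes the energy density. In [3] the zero-point energy of the gas is obtained by giving each wormhole its own box. With the exact frequencies, the energy density of this cell model is

$$\varepsilon(M,R)=\frac E{\mathcal V}\ge\frac M{\mathcal V}>0 . \tag{37}$$

For the gas of [3], the right side is of the order of the Planck density.

Without an inner wall, (33) gives $\varepsilon=M/\mathcal V$. Every gas is then improved by diluting it.

Suppose instead that the wall is kept at a fixed proper distance $d_0$ from the throat, for instance the Planck length. Take $R=3m$, and let $m\to\infty$ at fixed $\Omega$. We have

$$|\nabla N|=(\ln N)'=m/r^2\le\kappa .$$

It follows that $N\le e\kappa d_0$ on the interval of tortoise length $1/\kappa$ next to the wall. For large $m$ this interval lies inside the box, and (32) gives

$$\omega^\pm_{jl}\le\pi\kappa j+2e\kappa^2d_0\,(l+1).$$

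Consider the modes with

$$j\le K\,(\kappa d_0)^{2/3}\,\frac\Omega\kappa,\qquad l+1\le K\,(\kappa d_0)^{-1/3}\,\frac\Omega\kappa .$$

Both bounds diverge with $m$, so the number of these modes is asymptotic to $2K^3(\Omega/\kappa)^3$. For a suitable numerical constant $K$ this exceeds $\mathcal N$. All their frequencies are at most $(\pi+2e)K(\kappa d_0)^{2/3}\Omega$. Hence

$$\varepsilon(M,3m)\le\frac1{36\pi Gm^2}+{\rm const}\cdot\Omega^4\left(\frac{d_0}m\right)^{2/3}\longrightarrow0 . \tag{38}$$

*With or without the wall, the energy density of the cell model has infimum zero, and no choice of $M$ and $R$ attains it.* The gain over flat space can be brought arbitrarily close to the full zero-point density $\Omega^4/8\pi^2$, which is the largest gain the model allows.

## 7 Is the gas of wormholes the ground state?

The calculation of [3] can be carried out without WKB or numerical approximations, and three of its conclusions come out stronger:

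1. the unstable mode is the first of an infinite degenerate family, eq. (22), and infinitely many unstable directions persist for $n$ wormholes;
2. the red-shift holds mode by mode, eq. (28), and gives the energy shift (30);
3. the classical energy can be screened completely, eq. (36).

The selection of a gas of Planck mass and Planck spacing does not survive. The same variational problem has states of lower energy density, and it has no minimizer.

These statements concern the scheme of [3], and they do not identify the Ground State of the full theory. The spectrum in Section 4 and the solutions (35) involve no cut-off. The energy comparisons do depend on keeping the number of modes fixed, which is not the same as bounding proper wave-lengths. They also neglect the gravitational field of the zero-point energy. That field is not small, since (31) changes sign precisely at $2GE_0=R$.

The unstable sector may be of interest apart from the foam. By (6), (20) and (21) it consists of one inverted oscillator of rate $\kappa$ for each spherical harmonic, with weight $l^2+l+1$. The same weight governs shock waves on the horizon [17], and inverted oscillators have been used to model the associated scattering matrix [18]. Here they follow from the canonical Hamiltonian of the exterior. Their coupling to the gravitons at third order remains to be computed.

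## Appendix A: Partial waves

In the orthonormal frame, $r\nabla_1$ acts on components as $\partial_\tau$, and

$$r\nabla_ak_{1b}=\hat\nabla_ak_{1b}+N(\delta_{ab}k_{11}-k_{ab}),\qquad r\nabla_ak_{bc}=\hat\nabla_ak_{bc}+N(\delta_{ab}k_{1c}+\delta_{ac}k_{1b}).$$

On the unit sphere,

$$\hat\nabla^aY_a=-LY,\qquad \hat\nabla^bY_{ab}=-\nu Y_a,\qquad \oint|Y_a|^2=L,\qquad \oint|Y_{ab}|^2=L\nu .$$

Inserting (10) gives (11) and (12).

In the even case the $11$ component of $r^4\,{\rm curl}\,k$ vanishes. Its $1a$ component and its trace-free $ab$ part are, up to overall signs,

$$\left(\tfrac12A+NB-\nu C\right)\epsilon_{ac}Y_c,\qquad \left(\dot C-2NC-B\right)\epsilon_{ac}Y_{cb}.$$

In the odd case the same coefficients, with $A=0$, multiply $Y_a$ and $Y_{ab}$. There is also a $11$ component $LBY$, which contributes $\frac32L^2B^2$ because the curl is traceless.

Finally,

$$R^{ij}(k^2)_{ij}=\frac{\mu}{r^2}\left(|k|^2-3k_{1i}k_{1i}\right),\qquad |\nabla N|=\frac\mu r .$$

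Substitution in (8) yields (13) and (14).

The function $\alpha(\tau)Y$ is harmonic when $\ddot\alpha+N\dot\alpha=L\alpha$. The decaying solution is $e^{-(l+1/2)\tau}/\cosh(\tau/2)$, which equals $\alpha_l$. The tensor $(\nabla_i\nabla_j-R_{ij})(\alpha Y)$ then has the form (10), with

$$A=r\left[(L+2\mu)\alpha-2N\dot\alpha\right],\qquad B=r(\dot\alpha-N\alpha),\qquad C=r\alpha .$$

By (9) these functions satisfy (11). They are smooth at $\tau=0$ and are $O(e^{-l\tau})$ at infinity, so $h^Y\in\mathcal D$. Since $L+2\mu-2N^2=D$, we have $A+2NB=DC$, that is, $W=0$. At the throat $\alpha_l=1$, and so $A_0=2m(L+1)$.

## Appendix B: The radial identities

*The even part.* We differentiate $DP=A+2NB$, using (11), $\dot D=-6N\mu$ and $L+2\mu-2N^2=D$. This gives

$$\dot P=2NP+B+zNW .$$

Hence

$$\begin{aligned}
r^3\dot F&=-\tfrac32N(A^2-LDP^2)+LAB+3LN\mu P^2-LDP\,(2NP+B+zNW)\\
&=-N\left[\tfrac32A^2+2LB^2+L\nu(P^2+2PW)\right].
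\end{aligned}$$

Since $P^2+2PW=C^2-W^2$, this is (17).

For (18) we use

$$\tfrac12A+NB-\nu C=3\mu P-\nu W,$$

$$S\equiv\dot C-2NC-B=\dot W-(2-z)NW=\frac{r^3}{N^2}(\psi'+\sigma\psi),$$

together with the algebraic identity

$$2(3\mu P-\nu W)^2+6\mu\nu(P+W)^2=D\,(3\mu P^2+\nu W^2).$$

They turn (14) into

$$T=L\nu(S^2+DW^2)-6\mu r^3F-\frac{2\mu r^3}N\,\rho .$$

From (9) one finds $\dot\gamma=-6\mu N^3/r^2$. Therefore

$$\frac{N^3}{r^5}T-\frac{\mu^2}{r^2}\rho=L\nu\,\frac{N^3}{r^5}(S^2+DW^2)+\dot\gamma F-\gamma\rho .$$

Substituting (17) for the last $\rho$ gives (18).

Finally, $\dot z=Nz(1-z)$ implies

$$\sigma'=\frac{N^2}{r^2}\left(2\mu+2\mu z-N^2z^2\right).$$

The potential $\sigma^2-\sigma'+[N^2(2\nu+4\mu)-\mu^2]/r^2$ then reduces to (19).

*The odd part.* With $C=\dot B/\nu$ and $B=r\chi$,

$$\|h\|^2=\frac L\nu\int\left[\left(\chi'+\frac{N^2}r\chi\right)^2+\frac{2\nu N^2}{r^2}\chi^2\right]dx .$$

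The quantity $N^2\chi^2/r$ has limits at both ends, and they vanish because $N^2\chi^2/r^2$ is integrable. Integrating the cross term by parts gives the first of (23).

Now put $t=N-\mu/N$ and

$$Z=\ddot B-(2N+t)\dot B-2\nu B=-\frac{r^3}{N^2}H_-\chi,$$

$$J=\frac{N^2}{r^5}\left[(N^2-\mu)\dot B^2+2\nu NB\dot B-\nu(1-\mu)B^2\right].$$

We have $\nu(\dot C-2NC-B)=Z+t\dot B+\nu B$. In particular, $h\in\mathcal D$ exactly when $H_-\chi\in L^2$.

Multiply the integrand of (13) by $\nu r^5/L$ and subtract $N^3Z^2$. The result is

$$2N^3Z(t\dot B+\nu B)+(1+2\nu)N^3\dot B^2-2\nu N^2(1-\mu)B\dot B+\left[4\nu^2N^3+\nu N(5-18\mu+14\mu^2)\right]B^2 .$$

Differentiating $J$ with (9), and eliminating $\ddot B$ in favour of $Z$, shows that this equals $r^5\dot J$.

Since $|J|\le{\rm const}\cdot N\rho/r^2$, the function $J$ is integrable in $x$. Its derivative is also integrable, so $J$ vanishes at both ends. What remains is $(L/\nu)\int N^3r^{-5}Z^2d\tau$, which is the second of (23).

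## References

[1] J. A. Wheeler, Ann. Phys. **2** (1957) 604.

[2] S. Carlip, *Spacetime foam: a review*, arXiv:2209.14282.

[3] G. Preparata, S. Rovelli and S.-S. Xue, *Gas of wormholes: a possible ground state of Quantum Gravity*, gr-qc/9806044.

[4] S. Cacciatori, G. Preparata, S. Rovelli, I. Spagnolatti and S.-S. Xue, *On the ground state of Quantum Gravity*, hep-th/9701130.

[5] R. Garattini, hep-th/9906043; gr-qc/9910037; gr-qc/0110074.

[6] D. J. Gross, M. J. Perry and L. G. Yaffe, Phys. Rev. D **25** (1982) 330.

[7] T. Regge and J. A. Wheeler, Phys. Rev. **108** (1957) 1063; F. J. Zerilli, Phys. Rev. Lett. **24** (1970) 737.

[8] V. Moncrief, Ann. Phys. **88** (1974) 323.

[9] J. Jezierski, gr-qc/9801068.

[10] R. Kallosh, *Quantization of gravity in spherical harmonic basis*, arXiv:2107.02099.

[11] S. Hollands and R. M. Wald, Commun. Math. Phys. **321** (2013) 629.

[12] W. Donnelly and L. Freidel, JHEP **09** (2016) 102; A. Blommaert and S. Colin-Ellerin, *Gravitons on the edge*, arXiv:2405.12276.

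[13] G. 't Hooft, Nucl. Phys. B **256** (1985) 727.

[14] J. S. Dowker and G. Kennedy, J. Phys. A **11** (1978) 895.

[15] C. W. Misner, Ann. Phys. **24** (1963) 102; D. R. Brill and R. W. Lindquist, Phys. Rev. **131** (1963) 471.

[16] R. Schoen and S.-T. Yau, Commun. Math. Phys. **65** (1979) 45.

[17] T. Dray and G. 't Hooft, Nucl. Phys. B **253** (1985) 173.

[18] P. Betzios, N. Gaddam and O. Papadoulaki, JHEP **11** (2016) 131.
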